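\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized quasi-topological black holes]{Existence and uniqueness of black holes in four-dimensional generalized quasi-topological gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsteinian cubic gravity and its relatives of higher order in curvature are believed to possess exactly one Schwarzschild-like black hole of each mass. The evidence consists of a formal power series at the horizon, which has one free coefficient, and of numerical tuning of that coefficient. We prove the statement for every four-dimensional generalized quasi-topological theory with nonnegative couplings and for every positive mass. The result covers asymptotically flat black holes and, below the critical coupling, asymptotically anti-de Sitter black holes with spherical, planar or hyperbolic horizon. The series at the horizon converges, and its free coefficient obeys explicit two-sided bounds. The series at infinity has no free data beyond the mass, and it is a true asymptotic expansion. We also follow the solution through the interior. There is no inner horizon, the metric function is analytic up to $r=0$, and the Kretschmann scalar diverges as $r^{-4}$, in contrast to the rate $r^{-6}$ of general relativity.
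\end{abstract}

\maketitle

\section{Introduction}\label{section1}

\noindent In four dimensions the Lovelock densities of order higher than one do not alter the Einstein equation, and black holes corrected by higher powers of the curvature are hard to come by. Bueno and Cano \cite{BC1} singled out a cubic theory, \emph{Einsteinian cubic gravity}, whose linearization about a maximally symmetric vacuum is that of general relativity. Hennigar and Mann \cite{HM} and Bueno and Cano \cite{BC2} then found that its static black holes are governed by one ordinary differential equation of second order.

Theories with this property are called \emph{generalized quasi-topological gravities} \cite{HKM, AHMM}. They exist at every order in curvature \cite{BC3, BCH}, and Moreno and Murcia \cite{MM} proved that in four dimensions there is exactly one at each order $n\ge 3$, up to densities which do not affect that equation. Their black holes have been used to model the evaporation of small black holes \cite{BC3}, three-dimensional conformal field theories \cite{BCR}, and black hole shadows \cite{HPM}. These applications rest on solutions which have only been constructed numerically or approximately.

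Here we prove that the solutions exist and are unique. With Newton's constant set to one, the action is
\begin{equation}
\label{eq1.1}
\frac{1}{16\pi}\int \Big ( R-2\Lambda+\sum_{n\ge 3}\lambda_n {\mathcal R}_{(n)}\Big ) dV\ ,
\end{equation}
where ${\mathcal R}_{(n)}$ is the density of order $n$, normalized as in \cite{BC3}. We consider metrics
\begin{equation}
\label{eq1.2}
g=-f(r)dt^2+\frac{dr^2}{f(r)}+r^2g_k\ ,
\end{equation}
where $g_k$ is a metric of constant curvature $k\in\{1,0,-1\}$ on a surface. For these metrics the field equations integrate once and become
\begin{equation}
\label{eq1.3}
\begin{split}
(k-f)r-\frac{\Lambda}{3}r^3-2M=\sum_{n\ge 3}\lambda_n\Big ( \frac{f'}{r}\Big )^{n-3}\Big [ &\frac{f'^3}{n}+\frac{(n-3)f+2k}{(n-1)r}f'^2-\frac{2f(f-k)f'}{r^2}\\
&-\frac{ff''}{r}\big ( rf'-2(f-k)\big ) \Big ]\ .
\end{split}
\end{equation}
See \cite[equation (3) and Appendix C]{BC3}, \cite{BCH}, and for the cubic case \cite[equation (3.2)]{BCR}. The integration constant $M$ is the mass parameter. This reduction is the only result that we take from the papers cited above.

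Define
\begin{equation}
\label{eq1.4}
\begin{aligned}
\sigma(p):=&\, \sum_{n\ge 3}\lambda_np^{n-3}\ , &\qquad h(p):=&\, \sum_{n\ge 3}\frac{\lambda_np^n}{n(n-1)}\ ,\\
U(p):=&\, -\frac{\Lambda}{3}-\frac{p}{2}+h(p)\ , &\qquad b(p):=&\, 1-2h'(p)\ .
\end{aligned}
\end{equation}
We assume throughout that the $\lambda_n$ are nonnegative and not all zero. There may be infinitely many of them, provided $\sigma$ is entire. Then $b$ has a unique positive zero $p_*$. We further assume that
\begin{equation}
\label{eq1.5}
\Lambda\le 0\ ,\qquad U(p_*)<0\ ,\qquad k=1 \text{ if } \Lambda=0\ .
\end{equation}
The middle condition is automatic when $\Lambda=0$. When $\Lambda<0$ it says that the theory has an anti-de Sitter vacuum with positive effective Newton constant. In the cubic theory, with $\Lambda=-3/L^2$ and $\lambda_3=\frac34\mu L^4$, it is the familiar condition $\mu<4/27$ of \cite{BCR}. Under \eqref{eq1.5}, $U$ has a unique zero $p_{\infty}$ in $[0,p_*)$, and the vacuum in question is $f=k+\frac12 p_{\infty}r^2$.

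By a \emph{black hole of mass $M$} we mean a number $r_h>0$ and a solution $f\in C^2([r_h,\infty))$ of \eqref{eq1.3} such that $f(r_h)=0$, $f>0$ on $(r_h,\infty)$, and as $r\to\infty$
\begin{equation}
\label{eq1.6}
f\to 1 \ \text{ if } \Lambda=0\ ,\qquad r^{-2}f\to \tfrac12 p_{\infty}\ \text{ if } \Lambda<0\ .
\end{equation}
No monotonicity, decay of derivatives, or nondegeneracy of the horizon is assumed.

\subsection{The exterior region} The known argument for these black holes is a count of free data \cite{BC2, BC3, BCR}. One inserts a formal power series
\begin{equation}
\label{eq1.7}
f=a_1(r-r_h)+a_2(r-r_h)^2+\dots
\end{equation}
into \eqref{eq1.3}. The two lowest orders fix $r_h$ and $a_1$ in terms of $M$. The coefficient $a_2$ is free, and it determines all the others. Linearization at infinity reveals one exponentially growing mode, whose removal should fix $a_2$. In every case that has been examined, numerical shooting finds exactly one value which works; see \cite[Section III]{BC3} and \cite[Section 3.3]{BCR}.

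We know of no proof of existence or of uniqueness, even for the cubic theory at small coupling. The limit $\lambda_n\to 0$ is singular, since the couplings multiply the highest derivative. Moreover, the coefficient of $f''$ vanishes at the horizon, decays at infinity, and may vanish in between. The nearest rigorous result known to us concerns a different theory: it is a recent computer-assisted construction of a non-Schwarzschild black hole in Einstein-Weyl gravity \cite{GJ}. Our main result is the following.

\begin{theorem}\label{theorem1.1}
For every $M>0$ there is exactly one black hole of mass $M$. Its metric function is real-analytic on $[r_h,\infty)$, and $f'/r$ decreases strictly from a value in $(p_{\infty},p_*)$ at the horizon to $p_{\infty}$ at infinity. As $r\to\infty$ there is an asymptotic expansion
\begin{equation}
\label{eq1.8}
f\sim \frac12 p_{\infty}r^2+k-\frac{2M}{b(p_{\infty})\,r}+\sum_{j\ge 4}f_jr^{-j}\ ,
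\end{equation}
which may be differentiated any number of times. The $f_j$ are determined recursively by $M$, $k$, $\Lambda$ and the couplings.
\end{theorem}

In particular, the thermodynamic formulas obtained in \cite{BC3, BCR} from the first two terms of \eqref{eq1.7} describe actual solutions at every positive mass. This includes the small asymptotically flat black holes of \cite{BC3}, whose temperature tends to zero with their mass.

\subsection{Choosing the free coefficient} The proof also justifies the numerical method. Let $r_h$ and $a_1=f'(r_h)$ be the horizon data of the black hole of mass $M$. They solve the algebraic equations \eqref{eq3.6} below, with $a_1=r_hp_h$.

\begin{corollary}\label{corollary1.2}
For every real $a_2$ there is a unique convergent series \eqref{eq1.7} which solves \eqref{eq1.3}. It extends to a black hole for exactly one value $a_2=a_2^*$, and
\begin{equation}
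\label{eq1.9}
-\frac{k}{r_h^2}<a_2^*<\frac{a_1}{2r_h}\ .
\end{equation}
If $a_2<a_2^*$, then $f'/r$ decreases to $p_{\infty}$ at a finite radius. If $a_2>a_2^*$, then the derivative of $f'/r$ becomes positive before $f'/r$ has reached $p_{\infty}$.
\end{corollary}

Thus bisection of the interval \eqref{eq1.9} converges to $a_2^*$. The lower bound in \eqref{eq1.9} is the value of $a_2$ in general relativity.

\subsection{The interior} Numerical integration inwards from the horizon suggests that $f$ has a finite limit at $r=0$, so that the singularity is milder than in general relativity \cite{BC2, BCR}. In this region the linearized equation is oscillatory, and the maximum principle arguments which we use outside are not available. Nevertheless, the bounds \eqref{eq1.9} are enough to control the oscillations.

\begin{theorem}\label{theorem1.3}
The metric function of Theorem \ref{theorem1.1} extends to a real-analytic, strictly increasing function on $[0,\infty)$ which solves \eqref{eq1.3} for $r>0$. In particular, $r_h$ is its only zero. We have $f'(0)=0$, $f(0)<\min\{0,k\}$, and
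\begin{equation}
\label{eq1.10}
R_{abcd}R^{abcd}=\frac{4(k-f(0))^2}{r^4}+{\mathcal O}(r^{-2})\qquad \text{as } r\to 0\ .
\end{equation}
\end{theorem}

\subsection{Some open questions} Our results concern metrics of the form \eqref{eq1.2}. They do not exclude static solutions with $g_{tt}g_{rr}$ nonconstant, and they say nothing about dynamical stability, on which see \cite{DT, BCH2}.

Two extensions seem natural. The first is to add electric charge. Numerical work of Frassino and Rocha \cite{FR} indicates that uniqueness can then fail, and one would like to know exactly when. The second is to pass to dimensions five and higher, where there are several inequivalent densities at each order \cite{MM}. We do not know which cone of couplings should replace $\lambda_n\ge 0$ there.

\subsection{Preview} Section 2 fixes notation. In Section 3 we differentiate \eqref{eq1.3} to obtain a first-order system with a simple sign structure, and we construct the power series at the horizon. Section 4 treats the exterior. We show that every black hole has a monotonicity property (4.1), and that this property determines the behaviour at infinity (4.2). Existence (4.3) then follows by topological shooting, a method familiar from Einstein-Yang-Mills black holes \cite{SWY, BFM}. Uniqueness (4.4) follows from a comparison in the spirit of the sliding method \cite{BN}. Theorem \ref{theorem1.3} is proved in Section 5, using a Lyapunov function of Sonin-P\'olya type \cite[Section 7.31]{Szego}.

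\section{Preliminaries}\label{section2}

\subsection{Notation and conventions} The mass $M>0$ is fixed from now on. A prime denotes $d/dr$, except on the functions \eqref{eq1.4}, where it denotes $d/dp$. We write $D:=r^{-1}d/dr$, and a dot denotes the derivative with respect to $\tau:=\log r$. The letter $C$ stands for positive constants which may vary from line to line.

Given $f$, define
\begin{equation}
\label{eq2.1}
p:=Df\ ,\qquad \psi:=\frac{k-f}{r^2}\ ,\qquad q:=p+2\psi\ ,\qquad Q:=r^2q\ .
\end{equation}
The functions \eqref{eq1.4} are evaluated at $p=p(r)$ unless another argument is shown. Direct differentiation gives
\begin{equation}
\label{eq2.2}
{\dot \psi}=-q\ ,\qquad DQ=r^2Dp\ .
\end{equation}
The Kretschmann scalar of \eqref{eq1.2} is
\begin{equation}
\label{eq2.3}
R_{abcd}R^{abcd}=f''^2+4p^2+4\psi^2\ .
\end{equation}
Since $f'=rp$, a function defined for all large $r$ obeys
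\begin{equation}
\label{eq2.4}
\liminf_{r\to\infty}p\le \liminf_{r\to\infty}(-2\psi)\le \limsup_{r\to\infty}(-2\psi)\le\limsup_{r\to\infty}p\ .
\end{equation}
Either condition in \eqref{eq1.6} implies $-2\psi\to p_{\infty}$.

\subsection{The vacuum function} We have $h''=p\sigma$ and $U'=-\frac12 b$. On $(0,\infty)$, $\sigma$ is positive and nondecreasing, and $b$ is strictly decreasing with $b<1$. Thus $U$ is strictly decreasing on $[0,p_*]$ and has its minimum over $[0,\infty)$ at $p_*$. It is nonnegative on $[0,p_{\infty}]$ and negative on $(p_{\infty},p_*]$. Note that $p_{\infty}=0$ exactly when $\Lambda=0$.

We measure the deviation from the vacuum by
\begin{equation}
\label{eq2.5}
\xi:=p-p_{\infty}\ ,\qquad \eta:=\psi+\tfrac12 p_{\infty}\ ,\qquad\text{so that}\quad q=\xi+2\eta=-{\dot \eta}\ .
\end{equation}
Integration by parts shows that
\begin{equation}
\label{eq2.6}
G:=U+\tfrac12 qb=\eta b-\rho\ ,\qquad \rho:=\int_{p_{\infty}}^p(s-p_{\infty})h''(s)ds\ .
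\end{equation}
Here $\rho\ge 0$ whenever $p\ge 0$, and $\rho={\mathcal O}(\xi^2)$ as $\xi\to 0$.

\section{The field equation}\label{section3}

\subsection{A first-order system} Define
\begin{equation}
\label{eq3.1}
Z:=\frac{2M}{r}-r^2U-\frac12 Qb\ ,\qquad \Omega:=-Q\sigma Dp\ ,\qquad P:=2U+\frac{2M}{r^3}\ .
\end{equation}

\begin{lemma}\label{lemma3.1}
Every $C^2$ function $f$ obeys $DZ=-P-p\Omega$. It solves \eqref{eq1.3} if and only if
\begin{equation}
\label{eq3.2}
fQ\sigma Dp=Z\ ,\qquad\text{that is,}\qquad Z=-f\Omega\ .
\end{equation}
In that case $\Omega$ is $C^1$ where $f\neq 0$, and there
\begin{equation}
\label{eq3.3}
fD\Omega=P\ .
\end{equation}
Where $Q\sigma b\neq 0$ we also have
\begin{equation}
\label{eq3.4}
DP=F\Big ( \frac{\Omega}{\Theta}-1\Big )\ ,\qquad F:=\frac{6M}{r^5}\ ,\qquad \Theta:=\frac{FQ\sigma}{b}\ .
\end{equation}
\end{lemma}

\begin{proof}
When we differentiate $Z$, the terms $\frac12 r^2bDp$ and $-\frac12 bDQ$ cancel by \eqref{eq2.2}. What remains is $-P+Qh''Dp=-P-p\Omega$.

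Substituting $f'=rp$, $f''=p+rp'$ and $f-k=-r^2\psi$, we find that the bracket in \eqref{eq1.3} equals
\[
\frac{r^3p^3}{n}+\frac{2r^3\psi p^2}{n-1}-fQp'\ .
\]
The right-hand side of \eqref{eq1.3} is therefore $r^3(ph'-h+2\psi h')-fQ\sigma p'$. Since $G=-\frac{\Lambda}{3}+\psi b-(ph'-h)$ and $rZ=2M-r^3G$, this gives \eqref{eq3.2}. Differentiating $Z=-f\Omega$ yields \eqref{eq3.3}. Finally $DP=-bDp-F$, which is \eqref{eq3.4}.
\end{proof}

Where $fQ\sigma\neq 0$, equation \eqref{eq3.2} is a regular analytic differential equation. We will also use it in the form
\begin{equation}
\label{eq3.5}
-\varphi q\sigma\,{\dot p}=G-\frac{2M}{r^3}\ ,\qquad \varphi:=\frac{f}{r^2}=\frac{k}{r^2}-\psi\ .
\end{equation}
The next lemma shows that a $C^2$ solution cannot pass through the singular locus $Q=0$.

\begin{lemma}\label{lemma3.2}
Let $f$ be a $C^2$ solution. Then $Q\neq 0$ at every point where $f>0$ and $p\ge 0$.
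\end{lemma}

\begin{proof}
Suppose $Q=0$ at such a point. Then $\Omega=0$ and $Z=0$ there, so $U=2M/r^3$ and $DZ=-P=-6M/r^3<0$. On the other hand, $Z$ is the product of $Q$ with the continuous function $f\sigma Dp$. Hence at this point $DZ=f\sigma Dp\, DQ=r^2f\sigma(Dp)^2\ge 0$, a contradiction.
\end{proof}

\subsection{The horizon data} The following equations are the two lowest orders of the expansion in \cite{BC3, BCR}, written in our variables.

\begin{lemma}\label{lemma3.3}
There is exactly one pair $r_h>0$, $p_h\in(p_{\infty},p_*)$ such that
\begin{equation}
\label{eq3.6}
r_h^3U(p_h)=-M\ ,\qquad Q_h\,b(p_h)=\frac{6M}{r_h}\ ,\qquad\text{where } Q_h:=r_h^2p_h+2k\ .
\end{equation}
\end{lemma}

\begin{proof}
Put $V:=-U$, which is positive on $(p_{\infty},p_*)$. Eliminating $r_h$ turns \eqref{eq3.6} into $\chi(p_h)=2kM^{-2/3}$, where $\chi:=V^{-2/3}(6V/b-p)$. Using $V'=b/2$ and $b'=-2h''$, we compute
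\[
V^{2/3}\frac{d\chi}{dp}=\frac{12Vh''}{b^2}+\frac{bp}{3V}>0\ .
\]
As $p\to p_*$, $\chi\to\infty$. As $p\to p_{\infty}$, $\chi\to-\infty$ if $\Lambda<0$, while $\chi\to 0$ if $\Lambda=0$. In the latter case $k=1$, so there is always exactly one solution.
\end{proof}

\begin{lemma}\label{lemma3.4}
The horizon radius of any black hole of mass $M$ is the number $r_h$ of Lemma \ref{lemma3.3}, and $p(r_h)=p_h$.
\end{lemma}

\begin{proof}
Since $Z=-f\Omega$ with $\Omega$ continuous, at the horizon we have $Z=0$ and $DZ=-p\Omega$. Hence $P=0$ there, by Lemma \ref{lemma3.1}. The conditions $P=Z=0$ are the equations \eqref{eq3.6}. At the horizon $p\ge 0$ and $U<0$, so $p>p_{\infty}$. Also $Q$ and $b$ are nonzero and have the same sign. If they are positive then $p<p_*$, and Lemma \ref{lemma3.3} applies.

Suppose they are negative. Then $k=-1$ and $p_{\infty}>0$. At a zero of $Q$ we would have $r^2p=2(f+1)>0$, which Lemma \ref{lemma3.2} forbids. So $Q<0$ everywhere. Then $\eta$ increases to its limit $0$, and so $\eta<0$. By \eqref{eq2.6}, wherever $0<p\le p_*$ we have $G\le\eta b\le 0$, hence $Z>0$ and $p'<0$. Thus $p$ cannot cross any level in $(0,p_*]$ upwards. In view of \eqref{eq2.4}, $p$ must eventually decrease to $p_{\infty}$ from above. Then $|q|=2|\eta|-\xi\le 2|\eta|$, and \eqref{eq3.5} gives $\varphi|q|\sigma|{\dot p}|\ge b|\eta|$. So $|{\dot p}|\ge b/(2\varphi\sigma)$, which has a positive limit. This contradicts the convergence of $p$.
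\end{proof}

From here on, $r_h$, $p_h$ and $Q_h>0$ are as in Lemma \ref{lemma3.3}, and $q_h:=Q_h/r_h^2$. For a solution with these data, \eqref{eq3.1} and \eqref{eq3.6} give
\begin{equation}
\label{eq3.7}
f''(r_h)=p_h-\frac{\Omega(r_h)}{q_h\sigma(p_h)}\ ,\qquad \Theta_h:=\Theta(r_h)=q_h^2\sigma(p_h)\ .
\end{equation}
We may therefore use $\Omega(r_h)$ in place of $a_2$ as the free datum.

\subsection{The power series at the horizon}

\begin{proposition}\label{proposition3.5}
For every $\Omega_0\in{\mathbb R}$ there is a unique solution of \eqref{eq1.3}, analytic near $r_h$, with $f(r_h)=0$, $p(r_h)=p_h$ and $\Omega(r_h)=\Omega_0$. The functions $f$, $p$, $\Omega$ depend continuously on $\Omega_0$.
\end{proposition}

\begin{proof}
We solve the system
\begin{equation}
\label{eq3.8}
f'=rp\ ,\qquad p'=-\frac{r\Omega}{Q\sigma}\ ,\qquad \Omega'=\frac{rP}{f}\ ,
\end{equation}
regarding $\Omega$ as an independent unknown and writing $Q=r^2p+2(k-f)$. Put $x=r-r_h$, $f=x\alpha$ and $p=p_h+x\gamma$. By \eqref{eq3.6}, $P=x{\tilde P}(x,\gamma)$ with ${\tilde P}$ analytic. The system becomes
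\[
\alpha(x)=\int_0^1(rp)(sx)\,ds\ ,\qquad \gamma(x)=-\int_0^1\frac{r\Omega}{Q\sigma}(sx)\,ds\ ,
\]
where $\Omega(x):=\Omega_0+\int_0^x r{\tilde P}\alpha^{-1}dx$.

Let $\alpha_0=r_hp_h>0$ and $\gamma_0=-r_h\Omega_0/(Q_h\sigma(p_h))$. Consider holomorphic pairs $(\alpha,\gamma)$ on the disc $|x|<\epsilon$ which lie within $\alpha_0/2$ of $(\alpha_0,\gamma_0)$ in the supremum norm. The right-hand sides depend on $(\alpha,\gamma)$ only through $x\alpha$, $x\gamma$ and the integral defining $\Omega$. They therefore differ from $(\alpha_0,\gamma_0)$ by ${\mathcal O}(\epsilon)$ and have Lipschitz constant ${\mathcal O}(\epsilon)$, uniformly for bounded $\Omega_0$. For small $\epsilon$ the contraction principle gives a unique fixed point, which is real for real $x$ and continuous in $\Omega_0$.

By Lemma \ref{lemma3.1} and \eqref{eq3.8}, $D(Z+f\Omega)=0$. Since $Z+f\Omega$ vanishes at $r_h$, equation \eqref{eq3.2} holds. Conversely, any analytic solution with the given data yields a fixed point for small $\epsilon$.
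\end{proof}

The continuous dependence extends, in the usual way, to any compact interval on which $Q>0$, $p>0$, and $f$ has no zero other than $r_h$.

\section{Proof of the main theorem}\label{section4}

\subsection{Monotone solutions} In this section all solutions are $C^2$ and have $f(r_h)=0$, $p(r_h)=p_h$. We call a solution \emph{monotone on} $[r_h,{\bar r})$ if $\Omega>0$ and $p>p_{\infty}$ there. If ${\bar r}=\infty$ we simply call it \emph{monotone}.

\begin{lemma}\label{lemma4.1}
If a solution is monotone on $[r_h,{\bar r})$, then on that interval $f$ is strictly increasing, the functions $p$, $Q$ and $\Theta$ are strictly decreasing, and $Q>4M/r$.
\end{lemma}

\begin{proof}
As $p>0$, $f$ increases. Lemma \ref{lemma3.2} shows that $Q$ stays positive, so $Dp<0$ and $DQ<0$. Then $b$ is positive and increasing and $\sigma$ is nonincreasing, so $\Theta$ decreases. Finally $Z\le 0$ and $U<0$, so $Q\ge Qb>4M/r$.
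\end{proof}

\begin{lemma}\label{lemma4.2}
Suppose that at some $r_1\ge r_h$ we have $Q>0$, $p_{\infty}<p<p_*$, $\Omega\le 0$ and $P\le 0$, and that $f>0$ for $r>r_1$. Then $\Omega<0$ immediately to the right of $r_1$, and $p\ge p(r_1)$ for as long as the solution exists.
\end{lemma}

\begin{proof}
By \eqref{eq3.4}, $DP<0$ wherever $\Omega\le 0$, $Q>0$ and $0<p<p_*$. So $P<0$ just to the right of $r_1$, and there \eqref{eq3.3} gives $\Omega<0$ and $Dp>0$. For the same reason these inequalities persist as long as $p<p_*$. If $p$ reaches $p_*$, it cannot come back down. Indeed $Q$ stays positive by Lemma \ref{lemma3.2}, and at any point where $p=p_*$ we have $Z=2M/r-r^2U(p_*)>0$, so $Dp>0$.
\end{proof}

\begin{proposition}\label{proposition4.3}
Every black hole is monotone.
\end{proposition}

\begin{proof}
By \eqref{eq2.4}, the hypotheses of Lemma \ref{lemma4.2} can hold at no point. Since $P(r_h)=0$, it follows that $\Omega(r_h)>0$. Let $[r_h,{\bar r})$ be the largest interval on which the solution is monotone, and suppose ${\bar r}<\infty$. If $p({\bar r})>p_{\infty}$, then $\Omega({\bar r})=0$ and $P=fD\Omega\le 0$ at ${\bar r}$, which we have just excluded. So $p({\bar r})=p_{\infty}$.

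Now $P>0$ wherever $0\le p\le p_{\infty}$. In particular $\Omega$ is increasing near ${\bar r}$, so $\Omega({\bar r})>0$. Beyond ${\bar r}$, for as long as $0\le p\le p_{\infty}$, the function $\Omega$ continues to increase and $Q$ stays positive. Hence $\sigma>0$ and $Dp<0$ there. By \eqref{eq2.4}, $p$ cannot decrease to a limit below $p_{\infty}$. So it reaches zero at some $r_2\ge{\bar r}$, and
\[
\sigma(0)>0\ ,\qquad Dp(r_2)<0\ ,\qquad Z(r_2)<0\ ,\qquad Q(r_2)=2(k-f(r_2))>0\ .
\]
Thus $k=1$, $f(r_2)<1$, and $f$ decreases just after $r_2$. By \eqref{eq1.6}, $p$ must have a next zero $r_3$. There $f(r_3)<f(r_2)$, so $Q>0$. Also $Dp\ge 0$ at $r_3$, so $Z(r_3)\ge 0$.

But at any zero of $p$ we have $Z=f-f_S$, where $f_S:=1-\frac{\Lambda}{3}r^2-\frac{2M}{r}$ is increasing. Hence $f(r_3)<f(r_2)<f_S(r_2)<f_S(r_3)$, which says that $Z(r_3)<0$. This is a contradiction.
\end{proof}

\subsection{The expansion at infinity} Put $c:=b(p_{\infty})>0$ and $m:=2M/c$.

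\begin{lemma}\label{lemma4.4}
For a monotone solution, $r^3\eta\to m$ and $r^3\xi\to m$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The function $p$ decreases to some ${\bar p}\in[p_{\infty},p_h)$. By \eqref{eq2.4}, $q\to 0$, so $G\to U({\bar p})$. Since $G\ge 2M/r^3$ by \eqref{eq3.5}, we have $U({\bar p})\ge 0$, and so ${\bar p}=p_{\infty}$. Thus $\xi$, $\eta$ and $q$ are positive and decrease to zero, and $\varphi\sigma$ is bounded. Put $y:=r^3\eta$. From $2M/r^3\le G\le c\eta$ we get $y\ge m$. Moreover, \eqref{eq2.6} and \eqref{eq3.5} give
\begin{equation}
\label{eq4.1}
\eta b-\frac{2M}{r^3}\le C\big ( q^2+q|{\dot \xi}|\big )\ .
\end{equation}

We first show that $\liminf y=m$. If not, the left-hand side of \eqref{eq4.1} is at least a positive multiple of $\eta$ for large $r$. Since $q$ decreases, we have $\int_{\tau}^{\infty}q^2d\tau\le q\eta\le q^2$ and $\int_{\tau}^{\infty}q|{\dot \xi}|d\tau\le q\xi\le q^2$. So $I:=\int_{\tau}^{\infty}\eta\,d\tau$ is finite and obeys $I\le Cq^2=C{\ddot I}^2$. Multiply the inequality $I^{1/2}\le C{\ddot I}$ by $-{\dot I}=\eta$ and integrate to infinity. This gives $I^{3/2}\le C{\dot I}^2$. Then the positive function $I^{1/4}$ has derivative bounded above by a negative constant for all large $\tau$, which is impossible.

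Next, ${\dot y}=r^3(\eta-\xi)$. At a local maximum of $y$ we therefore have $\xi=\eta$, $q=3\eta$, and $0\ge{\ddot y}=r^3(|{\dot \xi}|-3\eta)$. There \eqref{eq4.1} yields $y(b-C\eta)\le 2M$. So the values of $y$ at any sequence of local maxima going to infinity tend to $m$. Together with $\liminf y=m$, this proves $y\to m$.

Finally, since $q=-{\dot \eta}$ is decreasing, for every $\epsilon>0$ we have
\[
\eta(\tau)-\eta(\tau+\epsilon)\le\epsilon q(\tau)\le\eta(\tau-\epsilon)-\eta(\tau)\ .
\]
Multiply by $r^3/\epsilon$, let $\tau\to\infty$, and then let $\epsilon\to 0$. We obtain $r^3q\to 3m$, and so $r^3\xi\to m$.
\end{proof}

\begin{proposition}\label{proposition4.5}
Every monotone solution is a black hole and has the expansion \eqref{eq1.8}.
\end{proposition}

\begin{proof}
Since $f=k+\frac12 p_{\infty}r^2-r^2\eta$, condition \eqref{eq1.6} follows from Lemma \ref{lemma4.4}. Using ${\dot p}=-{\ddot \eta}-2{\dot \eta}$, write \eqref{eq3.5} as
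\begin{equation}
\label{eq4.2}
{\mathcal E}(\eta):=-A{\ddot \eta}+c\eta+B-\frac{2M}{r^3}=0\ ,\qquad A:=\varphi q\sigma\ .
\end{equation}
Here $A$ and $B$ are analytic functions of $(r^{-2},\eta,{\dot \eta})$. At $\eta={\dot \eta}=0$, $A$ vanishes and $B$ vanishes to second order in $(\eta,{\dot \eta})$. Insert a formal series $\sum_{j\ge 3}\eta_jr^{-j}$. We find $\eta_3=m$ and $\eta_4=\eta_5=0$, and for $j\ge 6$ the coefficient $c\eta_j$ is a polynomial in $\eta_3,\dots,\eta_{j-3}$. So there is a unique formal solution. Its partial sum $S_J$ through order $J\ge 3$ obeys ${\mathcal E}(S_J)={\mathcal O}(r^{-J-1})$.

Let $\delta:=\eta-S_J$. By Lemma \ref{lemma4.4}, $\eta$ and ${\dot \eta}$ are ${\mathcal O}(r^{-3})$, as are $S_J$ and its first two derivatives. Subtracting, we obtain a linear equation
\[
L\delta:=-A{\ddot \delta}+{\mathcal O}(r^{-3}){\dot \delta}+\big ( c+{\mathcal O}(r^{-3})\big )\delta={\mathcal O}(r^{-J-1})\ ,
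\]
in which $A$ is evaluated on $\eta$. Thus $A>0$ and $A\to 0$. For $r$ beyond some $r_0$, the coefficient of $\delta$ is positive and $L(r^{-J-1})\ge\frac{c}{2}r^{-J-1}$. For large $K$, the functions $Kr^{-J-1}\pm\delta$ are then nonnegative at $r_0$, tend to zero at infinity, and have no negative interior minimum. Hence $\delta={\mathcal O}(r^{-J-1})$.

It remains to treat derivatives. Choose $n$ with $\lambda_n>0$. Then $\sigma\ge\lambda_n\xi^{n-3}$, so by Lemma \ref{lemma4.4} the coefficient $A$ is bounded below by a power of $r$. Solving \eqref{eq4.2} for ${\ddot \eta}$ and differentiating repeatedly, we see that each derivative of $\eta$ is bounded by a power of $r$. Now interpolate, on intervals of unit length in $\tau$, between these bounds and the bound on $\delta$. Since $J$ is arbitrary, the expansion holds for all derivatives.
\end{proof}

\subsection{Existence} Consider the solution of Proposition \ref{proposition3.5}. If $\Omega_0>0$, let $[r_h,{\bar r})$ be the largest interval to which it extends as a monotone solution. Suppose ${\bar r}<\infty$. Then $f$ and $p$ have limits at ${\bar r}$, and so does $\Omega$ by \eqref{eq3.3}. Also $Q\ge 4M/{\bar r}$. By maximality, exactly one of the following occurs:
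\begin{itemize}
\item[(i)] $p({\bar r})>p_{\infty}$ and $\Omega({\bar r})=0$;
\item[(ii)] $p({\bar r})=p_{\infty}$.
\end{itemize}
Let ${\mathcal A}$ consist of the $\Omega_0>0$ of type (i) together with all $\Omega_0\le 0$. Let ${\mathcal B}$ consist of the $\Omega_0>0$ of type (ii).

\begin{proposition}\label{proposition4.6}
The sets ${\mathcal A}$ and ${\mathcal B}$ are open, and $[\Theta_h,\infty)\subset{\mathcal B}$. Consequently some $\Omega_0\in(0,\Theta_h)$ gives a monotone solution.
\end{proposition}

\begin{proof}
Let $\Omega_0\in{\mathcal A}$. Lemma \ref{lemma4.2} applies at ${\bar r}$, or at $r_h$ if $\Omega_0\le 0$. So there is an $r_1>r_h$ such that $\Omega(r_1)<0$, while $Q>0$ and $p>p_{\infty}$ on $[r_h,r_1]$. These conditions are open in $\Omega_0$, and they imply membership of ${\mathcal A}$. Hence ${\mathcal A}$ is open.

To study ${\mathcal B}$, put $\Sigma(p):=\int_{p_{\infty}}^p\sigma$. On $[r_h,{\bar r})$ we have $-\sigma p'=r\Omega/Q\ge r_h\Omega/Q_h$. Therefore
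\begin{equation}
\label{eq4.3}
\Omega\ge\epsilon \text{ on } [r_1,r_2)\subset[r_h,{\bar r})\quad\Longrightarrow\quad r_h\epsilon\,(r_2-r_1)\le Q_h\Sigma(p(r_1))\ .
\end{equation}

Let $\Omega_0\ge\Theta_h$. At $r_h$ we have $DP\ge 0$, and so $D\Omega=DP/p_h\ge 0$, whereas $D\Theta<0$. Thus $\Omega>\Theta$ just to the right of $r_h$. As long as this holds, $P$ is increasing and positive by \eqref{eq3.4}, so $\Omega$ increases while $\Theta$ decreases. Hence $\Omega\ge\Omega_0$ on all of $[r_h,{\bar r})$. By \eqref{eq4.3}, ${\bar r}<\infty$, and so $\Omega_0\in{\mathcal B}$.

Now let $\Omega_0\in{\mathcal B}$ be arbitrary, and put $R:={\bar r}+1$. For $p\ge p_{\infty}$ we have $U\ge-\xi/2$. So, for any solution, $P>0$ wherever $r\le R$ and $0\le\xi<2M/R^3$. Choose $r_0<{\bar r}$ with $\xi(r_0)<2M/R^3$, and put $\epsilon:=\Omega(r_0)/2$. Then choose $r_1\in(r_0,{\bar r})$ with $Q_h\Sigma(p(r_1))<r_h\epsilon$. A solution with nearby $\Omega_0$ is monotone up to and including $r_1$. It obeys the same two strict inequalities, and it has $\Omega(r_0)>\epsilon$. After $r_0$ its $\Omega$ increases, for as long as it remains monotone and $r\le R$. By \eqref{eq4.3} it ceases to be monotone before $r_1+1<R$, and it does so with $\Omega\ge\epsilon$. So it is of type (ii), and ${\mathcal B}$ is open.

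The disjoint nonempty open sets ${\mathcal A}$ and ${\mathcal B}$ cannot cover ${\mathbb R}$. Any point outside their union lies in $(0,\Theta_h)$ and has ${\bar r}=\infty$.
\end{proof}

\subsection{Uniqueness} We compare two solutions after taking the radius as the dependent variable. The appropriate independent variable depends on the sign of $k$.

\begin{proposition}\label{proposition4.7}
There is at most one monotone solution.
\end{proposition}

\begin{proof}
Let $f_1$ and $f_2$ be monotone solutions. Recall that they have the same $r_h$.

Suppose first that $k\ge 0$. Along either solution, $\psi$ decreases strictly from $k/r_h^2$ to $-p_{\infty}/2$, so we may regard $\tau=\log r$ as a function of $\psi$. By \eqref{eq2.2} and \eqref{eq3.5},
\begin{equation}
\label{eq4.4}
\frac{d\tau}{d\psi}=-\frac1q\ ,\qquad \frac{d^2\tau}{d\psi^2}=\frac{2}{q^2}+\frac{1}{q^4\sigma}\cdot\frac{G-2Mr^{-3}}{kr^{-2}-\psi}\ .
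\end{equation}
The difference $\tau_2-\tau_1$ vanishes at the horizon. It tends to zero at the other end, because $r^3\eta\to m$ for both solutions. If it is not identically zero, we may assume that it has a positive interior maximum. There $r_2>r_1$, and the two solutions have the same $\psi$ and $q$, hence the same $p$, $\sigma$ and $G$. In the last fraction of \eqref{eq4.4}, numerator and denominator are positive for both solutions. The numerator is strictly larger for $r_2$, and the denominator is no larger. So $\tau_2-\tau_1$ has positive second derivative at its maximum, a contradiction.

Suppose next that $k=-1$, so that $p_{\infty}>0$. We regard $u:=r^2/2$ as a function of $f\in[0,\infty)$. By \eqref{eq3.2},
\begin{equation}
\label{eq4.5}
\frac{du}{df}=\frac1p\ ,\qquad \frac{d^2u}{df^2}=-\frac{Dp}{p^3}=\frac{1}{fp^3\sigma}\Big ( \frac{b}{2}-\frac{2Mr^{-3}-U}{q}\Big )\ .
\end{equation}
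The difference $u_2-u_1$ vanishes at $f=0$. It tends to zero as $f\to\infty$, because $p_{\infty}u=f+1+r^2\eta$ and $r^2\eta\to 0$. At a positive interior maximum we would have $r_2>r_1$, with the same $f$ and $p$ for both solutions. The positive quantity $2Mr^{-3}-U$ is then smaller for $r_2$, and the positive quantity $q=p-2(f+1)/r^2$ is larger. So the second derivative of $u_2-u_1$ is positive there. This is again a contradiction, and by symmetry $u_1=u_2$.
\end{proof}

\subsection{The exterior theorems} The first two results of the Introduction now follow.

\begin{proof}[Proof of Theorem \ref{theorem1.1}]
Proposition \ref{proposition4.6} provides a monotone solution. It is analytic at $r_h$ by construction, and analytic beyond $r_h$ because $fQ\sigma>0$ there. By Proposition \ref{proposition4.5} it is a black hole with the expansion \eqref{eq1.8}. The statement about $p=f'/r$ follows from Lemmas \ref{lemma4.1} and \ref{lemma4.4}. Any black hole of mass $M$ is a monotone solution, by Lemma \ref{lemma3.4} and Proposition \ref{proposition4.3}. By Proposition \ref{proposition4.7}, it is the one just constructed.
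\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary1.2}]
By \eqref{eq3.7}, $a_2=\frac12 f''(r_h)$ is a strictly decreasing affine function of $\Omega_0$. So the first statement is Proposition \ref{proposition3.5}. By Propositions \ref{proposition4.6} and \ref{proposition4.7}, the complement of ${\mathcal A}\cup{\mathcal B}$ is a single point $\Omega_0^*\in(0,\Theta_h)$. Connectedness gives ${\mathcal A}=(-\infty,\Omega_0^*)$ and ${\mathcal B}=(\Omega_0^*,\infty)$. Together with Lemma \ref{lemma4.2}, this is the stated dichotomy. Finally, by \eqref{eq3.7} the inequality $0<\Omega_0^*<\Theta_h$ reads $p_h-q_h<2a_2^*<p_h$, which is \eqref{eq1.9}.
\end{proof}

\section{The interior}\label{section5}

Equations \eqref{eq3.3} and \eqref{eq3.4} combine to give
\begin{equation}
\label{eq5.1}
D(fD\Omega)=F\Big ( \frac{\Omega}{\Theta}-1\Big )\ .
\end{equation}
Where $f<0$ and $\Theta>0$, this describes oscillations of $\Omega$ about the moving equilibrium $\Theta$. We show that they never carry $\Omega$ down to zero.

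\begin{proof}[Proof of Theorem \ref{theorem1.3}]
The black hole is analytic at $r_h$, and $0<\Omega(r_h)<\Theta_h$. Let $(r_-,r_h]$, with $r_-\ge 0$, be the largest interval to which it extends analytically with $\Omega$, $Q$ and $p$ all positive. On this interval $p$ and $Q$ increase as $r$ decreases. Hence $p\ge p_h$, $Q\ge Q_h$, and $f<0$ for $r<r_h$.

We first show that $f$ and $p$ are bounded. Write \eqref{eq3.2} as
\begin{equation}
\label{eq5.2}
f'=rp\ ,\qquad p'=\frac{2M-r^3U-\frac12 rQb}{fQ\sigma}\ ,\qquad Q=r^2p+2(k-f)\ .
\end{equation}
For $p>0$ we have $U\ge U(p_*)$ and $-\frac12 b\le h'$. Comparing coefficients in \eqref{eq1.4} also gives $h'\le\frac12 p^2\sigma$. Fix $r_0\in(r_-,r_h)$. On $(r_-,r_0]$ the product $|f|Q\sigma$ is bounded below, so
\[
-p'\le C+\frac{rp^2}{2|f|}\ ,\qquad\text{and hence}\qquad \Big ( \frac{p}{\sqrt{|f|}}\Big )'\ge-C\ .
\]
Integrating inwards, we get $p\le C\sqrt{|f|}$. Then $\sqrt{|f|}$ has bounded derivative, so $f$ and $p$ are bounded. The system \eqref{eq5.2} is analytic in $(r,f,p)$ wherever $f<0$, $Q>0$ and $p>0$, even at $r=0$. The solution therefore extends analytically through $r_-$.

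Suppose that $r_->0$. By maximality $\Omega(r_-)=0$, so at $r_-$ we have $Z=0$ and $P=fD\Omega\le 0$. The latter gives $U<0$, and then $Z=0$ gives $b>0$. Thus $p<p_*$ at $r_-$, and hence on all of $[r_-,r_h]$. On this interval $\Theta$ is positive, and it is a decreasing function of $r$ for the same reason as in Lemma \ref{lemma4.1}. The function $|f|F$ is decreasing as well. Define
\begin{equation}
\label{eq5.3}
H:=\frac{P^2}{2|f|F}+\frac{\Omega^2}{2\Theta}-\Omega\ .
\end{equation}
When we differentiate $H$, the terms containing $DP$ and $D\Omega$ cancel by \eqref{eq3.3} and \eqref{eq3.4}. This leaves
\[
DH=\frac{P^2}{2}D\Big ( \frac{1}{|f|F}\Big )+\frac{\Omega^2}{2}D\Big ( \frac{1}{\Theta}\Big )\ge 0\ .
\]
At $r_h$, $P$ vanishes and $f$ has a simple zero, so the first term of \eqref{eq5.3} tends to zero there. Therefore
\[
0\le H(r_-)\le H(r_h)=\Omega(r_h)\Big ( \frac{\Omega(r_h)}{2\Theta_h}-1\Big )<0\ ,
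\]
which is absurd. Hence $r_-=0$.

So $f$ is analytic on $[0,\infty)$, and $f'=rp$ is positive for $r>0$ and vanishes at $r=0$. We have $f(0)<0$, and $2(k-f(0))=Q(0)\ge Q_h>0$. Near $r=0$ the functions $f''$ and $p$ are bounded, and $\psi=(k-f(0))r^{-2}+{\mathcal O}(1)$. Equation \eqref{eq1.10} now follows from \eqref{eq2.3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMM} J Ahmed, RA Hennigar, RB Mann, and M Mir, \emph{Quintessential quartic quasi-topological quartet}, JHEP 05 (2017) 134, arXiv:1703.11007.

\bibitem{BN} H Berestycki and L Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol Soc Brasil Mat 22 (1991) 1--37.

\bibitem{BFM} P Breitenlohner, P Forg\'acs, and D Maison, \emph{Static spherically symmetric solutions of the Einstein-Yang-Mills equations}, Commun Math Phys 163 (1994) 141--172.

\bibitem{BC1} P Bueno and PA Cano, \emph{Einsteinian cubic gravity}, Phys Rev D 94 (2016) 104005, arXiv:1607.06463.

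\bibitem{BC2} P Bueno and PA Cano, \emph{Four-dimensional black holes in Einsteinian cubic gravity}, Phys Rev D 94 (2016) 124051, arXiv:1610.08019.

\bibitem{BC3} P Bueno and PA Cano, \emph{Universal black hole stability in four dimensions}, Phys Rev D 96 (2017) 024034, arXiv:1704.02967.

\bibitem{BCH} P Bueno, PA Cano, and RA Hennigar, \emph{(Generalized) quasi-topological gravities at all orders}, Class Quantum Grav 37 (2020) 015002, arXiv:1909.07983.

\bibitem{BCH2} P Bueno, PA Cano, and RA Hennigar, \emph{On the stability of Einsteinian cubic gravity black holes in EFT}, Class Quantum Grav 41 (2024) 137001.

\bibitem{BCR} P Bueno, PA Cano, and A Ruip\'erez, \emph{Holographic studies of Einsteinian cubic gravity}, JHEP 03 (2018) 150, arXiv:1802.00018.

\bibitem{DT} A De Felice and S Tsujikawa, \emph{Excluding static and spherically symmetric black holes in Einsteinian cubic gravity with unsuppressed higher-order curvature terms}, arXiv:2305.07217.

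\bibitem{FR} AM Frassino and JV Rocha, \emph{Charged black holes in Einsteinian cubic gravity and nonuniqueness}, Phys Rev D 102 (2020) 024035, arXiv:2002.04071.

\bibitem{GJ} K Goldstein and V Jejjala, \emph{A computer assisted existence proof for a non-Schwarzschild black hole in Einstein--Weyl gravity}, arXiv:2609.21797.

\bibitem{HKM} RA Hennigar, D Kubiz\v{n}\'ak, and RB Mann, \emph{Generalized quasi-topological gravity}, Phys Rev D 95 (2017) 104042, arXiv:1703.01631.

\bibitem{HM} RA Hennigar and RB Mann, \emph{Black holes in Einsteinian cubic gravity}, Phys Rev D 95 (2017) 064055, arXiv:1610.06675.

\bibitem{HPM} RA Hennigar, MBJ Poshteh, and RB Mann, \emph{Shadows, signals, and stability in Einsteinian cubic gravity}, Phys Rev D 97 (2018) 064041, arXiv:1801.03223.

\bibitem{MM} J Moreno and \'AJ Murcia, \emph{On the classification of generalized quasitopological gravities}, arXiv:2304.08510.

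\bibitem{SWY} JA Smoller, AG Wasserman, and S-T Yau, \emph{Existence of black hole solutions for the Einstein-Yang/Mills equations}, Commun Math Phys 154 (1993) 377--401.

\bibitem{Szego} G Szeg\H{o}, \emph{Orthogonal polynomials}, fourth edition, AMS Colloquium Publications 23 (American Mathematical Society, Providence, 1975).

\end{thebibliography}

\end{document}
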